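\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Con}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Que}[equation]{Question}
\newtheorem{Eg}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title[On the proximity conjecture]{On the proximity conjecture for nearly unimodular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cook, Gerards, Schrijver and Tardos~\cite{CGST} bounded the distance between the optima of an integer program and of its linear relaxation by $n\Delta$, where $n$ is the dimension and $\Delta$ the largest subdeterminant. A bound polynomial in $\Delta$ alone is expected. We prove the dimension-free bound $O(k^3\Delta^4\log^2(2k\Delta))$ for matrices that become totally unimodular after $k$ rows and $k$ columns are removed, where the earlier bound was exponential in $k$.
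\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be an integer matrix with columns $a_i$ indexed by a set $E$. Consider the linear program
\begin{equation}\label{Eq:LP}
\max\{c\cdot x \mid Mx=b,\ l\leq x\leq u\},
\end{equation}
where $c$ is real, $b$ is integral, and the entries of $l$ and $u$ lie in $\Z\cup\{\pm\infty\}$. The \emph{proximity} $\pi(M)$ is the least number with the following property. Whenever (\ref{Eq:LP}) has an integer feasible point, each of its optimal solutions lies within $\ell_\infty$-distance $\pi(M)$ of a point that is optimal among the integer feasible points.

Let $\Gamma$ be the group generated by the columns. A \emph{basis} is a maximal linearly independent family of columns. Define
\[
\delta(M)=\max\big\{[\Gamma:\langle a_i\mid i\in\sigma\rangle] \bigm| \sigma \text{ is a basis}\big\}.
\]
For $M$ of full row rank, this is the largest absolute value of a maximal minor divided by the greatest common divisor of the maximal minors. A system $Ax\leq b$ corresponds to $M=(-I\ A)$, and then $\delta(M)$ is the largest absolute value $\Delta$ of a subdeterminant of $A$, the empty one included.

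For a system $Ax\leq b$ in $n$ variables, Cook, Gerards, Schrijver and Tardos~\cite{CGST} obtained the bound $n\Delta$. Celaya, Kuhlmann, Paat and Weismantel~\cite{CKPW} improved it by a constant factor. The case $\Delta=2$ is covered by Veselov and Chirkov~\cite{VC}. Paat, Weismantel and Weltge~\cite{PWW} conjectured that the dimension can be removed from such bounds, and they expected a linear dependence on $\Delta$. We are concerned with the following polynomial form.

\begin{Con}[Proximity conjecture]\label{Con:proximity}
There is a polynomial $P$ such that $\pi(M)\leq P(\delta(M))$ for every integer matrix $M$.
\end{Con}

More is known when $M$ has few rows. For $k$ rows, Eisenbrand and Weismantel~\cite{EW} used the Steinitz lemma to give a bound in terms of $k$ and the entries, which is exponential in $k$. Lee, Paat, Stallknecht and Xu~\cite{LPSX} gave a bound polynomial in $k$ and the largest minor, by counting the distinct columns. A sharp bound for two rows was found recently by Kuhlmann and Xu~\cite{KX}.

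Aprile et al.~\cite{AFJ} studied totally unimodular systems of any size with $k$ additional rows and columns. They proved a dimension-free bound of the form $(k\Delta)^{O(k)}$. In that setting both the rank and the number of distinct columns are unbounded. We obtain a polynomial bound for a class containing these systems.

For $U\subset E$, let $\Gamma_U$ be the intersection of $\Gamma$ with the real span of the columns in $U$. Let $M/U$ be the family of the images of all columns in the lattice $\Gamma/\Gamma_U$. For $J\subset E$, let $M\setminus J$ be obtained by deleting the columns in $J$. Given $k\geq 1$, we call $M$ \emph{$k$-nearly unimodular} if
\[
\delta\big((M/U)\setminus J\big)=1
\]
for some sets $U$ and $J$, each with at most $k$ elements.

\begin{Thm}[Main Theorem]\label{Thm:main}
There is an absolute constant $C$ such that every $k$-nearly unimodular matrix $M$ with $\delta(M)\leq\Delta$ satisfies
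\[
\pi(M)\leq K(k,\Delta):=C\,k^3\Delta^4\log^2(2k\Delta).
\]
Moreover, every element $g$ of the Graver basis of $M$ satisfies $\nm{g}_\infty\leq K(k,\Delta)$.
\end{Thm}

Henk, Kuhlmann and Weismantel~\cite{HKW} asked for dimension-free bounds on Hilbert bases and on the width of lattice-free polyhedra. The main theorem gives polynomial bounds for these as well.

\begin{Cor}\label{Cor:TU}
Let $A$ be an integer matrix whose subdeterminants are at most $\Delta$ in absolute value. Suppose that $A$ becomes totally unimodular after removing at most $k$ rows and at most $k$ columns. Put $K=K(k,\Delta)$ and $P=\{x\mid Ax\leq b\}$, where $b$ is integral.
\begin{enumerate}
\item[(i)] If $P$ contains an integer point and $x^*$ maximises a linear function on $P$, then some integer maximiser $z$ satisfies $\nm{x^*-z}_\infty\leq K$.
\item[(ii)] If the cone $\{x\mid Ax\geq 0\}$ is pointed, then every element $h$ of its Hilbert basis satisfies $\nm{h}_\infty\leq K$ and $\nm{Ah}_\infty\leq K$.
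\item[(iii)] If $P$ is nonempty and has no integer point, then $P$ has width at most $K-1$ in the direction of some nonzero row of $A$.
\end{enumerate}
\end{Cor}

Thus Conjecture~\ref{Con:proximity} holds for every class of matrices on which $k$ is bounded by a polynomial in $\Delta$. We do not prove the conjecture for all matrices. Appendix~\ref{App} describes a family to which our argument does not apply.

\subsection{Overview of the article}
The main theorem follows from one statement about kernels (Theorem~\ref{Thm:conformal}). If $x\geq 0$ is a real vector with $Mx=0$ and some coordinate of $x$ is large, then there is a nonzero integer vector $y$ with $My=0$ and $0\leq y\leq\ce{x}$.

We work in the larger space $V=\ker(M/U)$. In it, $\ker M$ is cut out by a linear map $\beta$ of rank at most $k$, which we call the \emph{error}. The proof has three steps.
\begin{enumerate}
\item[(i)] Rounding in $V$ produces a large number of integer vectors of small error whose sum is at most $\ce{x}$ (Proposition~\ref{Prop:split}).
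\item[(ii)] Below each of them we find at most $\Delta$ integer vectors whose errors are small and add up to zero (Proposition~\ref{Prop:family}).
\item[(iii)] We choose at most one vector from each of these families so that the errors cancel exactly (Lemma~\ref{Lem:zero sum}).
\end{enumerate}
The number of possible errors is exponential in $k$. In step (iii), the sunflower lemma lets us pay only for the logarithm of this number.

\section{Circuits and unimodular matrices}
Throughout, $k$ and $\Delta$ are positive integers. Inequalities between vectors, floors and ceilings are taken coordinatewise, and kernels are real.

\subsection{Circuits}
A \emph{circuit} of $M$ is a primitive integer vector in $\ker M$ whose support is minimal among the supports of nonzero vectors in $\ker M$. A vector $y$ \emph{conforms} to $x$ if $y_ix_i>0$ whenever $y_i\neq 0$. Every $x\in\ker M$ is a nonnegative combination of circuits conforming to $x$ (see \cite[Chapter~4]{St}). The \emph{Graver basis} of $M$ consists of the nonzero $g\in\ker M\cap\Z^E$ that are not a sum of two nonzero vectors in $\ker M\cap\Z^E$ conforming to $g$.

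\begin{Lem}\label{Lem:index}
Let $M$ be an integer matrix.
\begin{enumerate}
\item[(i)] If the columns in $F\subset E$ are linearly independent, then
$[\Gamma_F:\langle a_i\mid i\in F\rangle]\leq\delta(M)$.
\item[(ii)] Every circuit $g$ of $M$ satisfies $\nm{g}_\infty\leq\delta(M)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Extend $F$ to a basis $\sigma$. Then $\Gamma_F/\langle a_i\mid i\in F\rangle$ injects into $\Gamma/\langle a_i\mid i\in\sigma\rangle$, which gives (i).

For (ii), let $e$ be in the support of $g$ and let $F$ be the rest of the support. Since $g$ is primitive, $|g_e|$ is the order of $a_e$ in $\Gamma_F/\langle a_i\mid i\in F\rangle$.
\end{proof}

\subsection{Unimodular matrices}
\begin{Lem}\label{Lem:unimodular}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\delta(M)=1$.
\item[(ii)] $\ker M=\ker T$ for a totally unimodular matrix $T$.
\item[(iii)] Every circuit of $M$ has entries in $\{0,\pm1\}$.
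\end{enumerate}
\end{Lem}
\begin{proof}
Assume (i) and express all columns in one basis. The resulting integer matrix $T$ contains an identity matrix and has maximal minors in $\{0,\pm 1\}$. Hence it is totally unimodular. Cramer's rule shows that (ii) implies (iii). If (iii) holds, then every column is an integer combination of the columns of any basis, which is (i).
\end{proof}

\begin{Thm}[Hoffman--Kruskal, Baum--Trotter; see {\cite[Chapter 19]{Sch}}]\label{Thm:TU}
Let $T$ be totally unimodular and let $d,l,u$ be integer vectors. Then the polytope
\[
Q=\{y\mid Ty=d,\ l\leq y\leq u\}
\]
has integer vertices. For each integer $q\geq1$, every integer point of $qQ$ is a sum of $q$ integer points of $Q$.
\end{Thm}

\subsection{The error map}\label{Sec:error}
From here to the end of Section~\ref{Sec:rounding}, fix a $k$-nearly unimodular matrix $M$ with $\delta(M)\leq\Delta$, together with the sets $U$ and $J$. Replacing $U$ by a maximal independent subset does not change $\Gamma_U$. We therefore assume that the columns in $U$ are independent. Set
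\[
V=\ker(M/U)\subset\R^E,\qquad \Lambda=V\cap\Z^E,\qquad V_0=\{x\in V\mid x_J=0\}.
\]
By Lemma~\ref{Lem:unimodular}, the subspace $V_0\subset\R^{E\setminus J}$ is the kernel of a totally unimodular matrix $T$.

\begin{Def}
The \emph{error} of $x\in V$ is the unique vector $\beta(x)\in\R^U$ such that
\[
Mx=\sum_{i\in U}\beta(x)_i\,a_i .
\]
We write $\nm{x}=\max\{\nm{x}_\infty,\nm{\beta(x)}_\infty\}$.
\end{Def}
The map $\beta\colon V\to\R^U$ is linear, and its kernel is $\ker M$.

\begin{Lem}\label{Lem:error}
The error has the following properties.
\begin{enumerate}
\item[(i)] Every $x\in V$ with $x\geq 0$ can be written as $x=\sum_j\lambda_jg_j$ with $\lambda_j>0$, $g_j\in\Lambda$, $g_j\geq0$ and $\nm{g_j}\leq\Delta$, where each $\beta(g_j)$ is an integer vector conforming to $\beta(x)$.
\item[(ii)] Every circuit $g$ of $T$ satisfies $\nm{\beta(g)}_\infty\leq\Delta$.
\item[(iii)] There is an integer $1\leq D\leq\Delta$ with $D\beta(\Lambda)\subset\Z^U$.
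\end{enumerate}
\end{Lem}
\begin{proof}
Let $\widehat M$ be obtained from $M$ by appending the columns $-a_i$ for $i\in U$. Then $\delta(\widehat M)=\delta(M)$, and $\ker\widehat M$ is the graph of $\beta$. For (i), decompose $(x,\beta(x))$ into conforming circuits of $\widehat M$ and apply Lemma~\ref{Lem:index}(ii).

A circuit $g$ of $T$ has minimal support in $V$. Hence $(g,\beta(g))$ has minimal support in $\ker\widehat M$, and it equals $t$ times a circuit of $\widehat M$ for some $t>0$. As $g$ has an entry $\pm1$, we have $t\leq 1$. This proves (ii).

For (iii), take $D=[\Gamma_U:\langle a_i\mid i\in U\rangle]$ and apply Lemma~\ref{Lem:index}(i).
\end{proof}

\section{Rounding and zero sums}\label{Sec:rounding}
\subsection{Rounding and admissible vectors}
Let $\Lambda_J$ be the projection of $\Lambda$ to $\Z^J$. It is a lattice of rank at most $k$.

\begin{Def}
A vector $x\in V$ is \emph{admissible} if $x_J\in\Lambda_J$. For such a vector, put
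\[
Q(x)=\{y\in V\mid \fl{x}\leq y\leq\ce{x}\}.
\]
\end{Def}
Choose $z\in\Lambda$ with $z_J=x_J$. Every $y\in Q(x)$ has $y_J=x_J$, so it is admissible and lies in $z+V_0$. Hence Theorem~\ref{Thm:TU} applies to $Q(x)$.

The next lemma and its proof are adapted from Paat, Weismantel and Weltge~\cite{PWW}. We use Olson's theorem~\cite{Ol}: for a prime $p$, any sequence of more than $r(p-1)$ elements of $(\Z/p)^r$ has a nonempty subsequence with sum zero.

\begin{Lem}\label{Lem:admissible}
For $x\in V$ with $x\geq0$, there exists an admissible $x'$ with $0\leq x'\leq x$ and $\nm{x-x'}\leq k\Delta$. If $\beta(x)=0$, then we may take $\beta(x')=0$.
\end{Lem}
\begin{proof}
Write $x=\sum\lambda_jg_j$ as in Lemma~\ref{Lem:error}(i). The set of $\mu$ such that $0\leq\mu\leq\lambda$ and $\sum\mu_jg_j$ is admissible is compact and contains $0$. Choose $\mu$ in this set with $\sum\mu_j$ maximal, and put $\nu=\lambda-\mu$.

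Suppose that $\sum\nu_j>k$. For a large prime $p$ we then have
\[
\sum_j\fl{p\nu_j}>k(p-1).
\]
Apply Olson's theorem in $\Lambda_J/p\Lambda_J$ to the sequence consisting of $\fl{p\nu_j}$ copies of $(g_j)_J$ for each $j$. We obtain integers $0\leq m_j\leq p\nu_j$, not all zero, such that $\sum (m_j/p)g_j$ is admissible. Replacing $\mu_j$ by $\mu_j+m_j/p$ contradicts maximality.

Thus $\sum\nu_j\leq k$, and $x'=\sum\mu_jg_j$ satisfies the inequalities. If $\beta(x)=0$, then every $\beta(g_j)$ vanishes because it conforms to $\beta(x)$.
\end{proof}

\begin{Lem}\label{Lem:vertex}
Let $x$ be admissible, and let $v$ be a vertex of the polytope
\[
\{y\in Q(x)\mid\beta(y)=\beta(x)\}.
\]
Then $Q(v)\subset Q(x)$, and every integer point $y$ of $Q(v)$ satisfies
\[
\nm{\beta(y)-\beta(x)}_\infty\leq k\Delta .
\]
If $\beta(x)=0$, then $qv$ is integral for some integer $1\leq q\leq\Delta$.
\end{Lem}
\begin{proof}
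The inclusion is clear. Let $F$ be the set of indices at which $v$ is not an integer, so that $F\cap J=\emptyset$. Let $V_F\subset V_0$ be the space of vectors in $V$ supported on $F$. Since $v$ is a vertex, $\beta$ is injective on $V_F$. In particular, $\dim V_F\leq k$.

Let $y$ and $y'$ be integer points of $Q(v)$. Then $y-y'$ lies in $V_F$ and has entries in $\{0,\pm1\}$. The circuits of $T$ also have entries in $\{0,\pm1\}$. Subtracting conforming circuits one at a time, we write $y-y'$ as a sum of circuits of $T$ with disjoint supports. These are linearly independent vectors in $V_F$, so there are at most $k$ of them. Lemma~\ref{Lem:error}(ii) gives
\[
\nm{\beta(y)-\beta(y')}_\infty\leq k\Delta.
\]
By Theorem~\ref{Thm:TU}, the point $v$ is a convex combination of such points $y'$. The required inequality follows.

Suppose that $\beta(x)=0$, so that $Mv=0$. Then $\sum_{i\in F}v_ia_i$ lies in $\Gamma_F$. The columns in $F$ are independent, because $\beta$ is injective on $V_F$. By Lemma~\ref{Lem:index}(i), we may take $q=[\Gamma_F:\langle a_i\mid i\in F\rangle]$.
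\end{proof}

\begin{Cor}\label{Cor:round}
For $x\in V$ with $x\geq 0$, there exists $y\in\Lambda$ such that $0\leq y\leq\ce{x}$ and $\nm{y-x}\leq 2k\Delta$.
\end{Cor}
\begin{proof}
Take $x'$ from Lemma~\ref{Lem:admissible}. Apply Lemma~\ref{Lem:vertex} to $x'$, and let $y$ be a vertex of $Q(v)$. Then $\fl{x'}\leq y\leq\ce{x'}$ and $\nm{y-x'}\leq k\Delta$.
\end{proof}

\subsection{Rounding and balanced families}
We first divide $\ce{x}$ into many parts.

\begin{Prop}\label{Prop:split}
Let $x\in V$ with $x\geq0$, and let $N$ be a power of $2$. There exist nonnegative $h_1,\ldots,h_N\in\Lambda$ such that
\[
h_1+\cdots+h_N\leq\ce{x}\quad\text{and}\quad\nm{h_j-x/N}\leq 4k\Delta\ \text{ for all } j.
\]
\end{Prop}
\begin{proof}
The case $N=1$ follows from Corollary~\ref{Cor:round}. Suppose that the vectors have been found for $N$, and let $h$ be one of them. Apply Corollary~\ref{Cor:round} to $h/2$ to get $h'\in\Lambda$ with
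\[
0\leq h'\leq\ce{h/2}\leq h.
\]
Both $h'$ and $h-h'$ are within distance $2k\Delta$ of $h/2$, which is within distance $2k\Delta$ of $x/(2N)$. Replacing each $h$ by these two vectors proves the statement for $2N$.
\end{proof}

\begin{Def}
A \emph{balanced family below $h$} is a sequence $y_1,\ldots,y_q$ in $\Lambda$, with $1\leq q\leq\Delta$, such that:
\begin{enumerate}
\item[(i)] $0\leq y_t\leq h$ and $\nm{\beta(y_t)}_\infty\leq k\Delta$ for each $t$;
\item[(ii)] $\beta(y_1)+\cdots+\beta(y_q)=0$.
\end{enumerate}
\end{Def}
The sum of a balanced family lies in $\ker M$, but it need not lie below~$h$.

\begin{Prop}\label{Prop:family}
Let $h\in\Lambda$ be nonnegative, and suppose that
\[
h_e\geq \Delta\nm{\beta(h)}_1+k\Delta+1
\]
for some $e\in E$. Then there is a balanced family below $h$ all of whose members are nonzero.
\end{Prop}
\begin{proof}
Write $h=\sum\lambda_jg_j$ as in Lemma~\ref{Lem:error}(i). The vectors $\beta(g_j)$ are integral and conform to $\beta(h)$, so
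\[
\sum_{\beta(g_j)\neq0}\lambda_j\leq\sum_j\lambda_j\nm{\beta(g_j)}_1=\nm{\beta(h)}_1 .
\]
Discard the terms with $\beta(g_j)\neq0$. This lowers each coordinate by at most $\Delta\nm{\beta(h)}_1$. Applying Lemma~\ref{Lem:admissible} to the remaining sum, we find an admissible $x$ with
\[
0\leq x\leq h,\qquad\beta(x)=0,\qquad x_e\geq1 .
\]
Take $v$ and $q$ as in Lemma~\ref{Lem:vertex}. By Theorem~\ref{Thm:TU}, there are integer points $y_1,\ldots,y_q$ of $Q(v)$ with sum $qv$. Their errors add up to $q\beta(v)=0$, and each has norm at most $k\Delta$ by Lemma~\ref{Lem:vertex}. Finally, $\fl{x}\leq y_t\leq\ce{x}\leq h$, and so $(y_t)_e\geq1$.
\end{proof}

\subsection{Zero sums and sunflowers}
Distinct sets $S_1,\ldots,S_q$ form a \emph{sunflower} if all their pairwise intersections are equal. We use the following form of the Erd\H{o}s--Rado sunflower lemma, which builds on the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

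\begin{Thm}[Bell--Chueluecha--Warnke~\cite{BCW}]\label{Thm:sunflower}
There is a constant $C_0\geq4$ such that, for all integers $q,n\geq2$, any family of at least $(C_0q\log n)^n$ distinct $n$-element sets contains a sunflower with $q$ members.
\end{Thm}

Erd\H{o}s and S\'ark\"ozy~\cite{ES} used sunflowers to produce disjoint sets with equal sums. We apply their idea to $q$ sums at once.

\begin{Lem}\label{Lem:zero sum}
Let $q,n\geq2$ and $R,N\geq1$ be integers with
\[
2^n\geq(2nR+1)^{kq}\quad\text{and}\quad N\geq 2C_0\,qn\log n .
\]
For $1\leq j\leq N$ and $1\leq t\leq q$, let $w_{j,t}\in\Z^k$ satisfy $\nm{w_{j,t}}_\infty\leq R$. Suppose that $\sum_tw_{j,t}=0$ for each $j$. Then there exist nonempty disjoint sets $P_1,\ldots,P_q\subset\{1,\ldots,N\}$ such that
\[
\sum_{t=1}^q\sum_{j\in P_t}w_{j,t}=0 .
\]
\end{Lem}
\begin{proof}
For $S\subset\{1,\ldots,N\}$, put
\[
w(S)=\Big(\sum_{j\in S}w_{j,1},\ \ldots,\ \sum_{j\in S}w_{j,q}\Big)\in\Z^{kq}.
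\]
On sets of size $n$, the function $w$ takes at most $(2nR+1)^{kq}\leq 2^n$ values. The number of these sets is
\[
\binom Nn\geq\Big(\frac Nn\Big)^n\geq 2^n(C_0q\log n)^n .
\]
By Theorem~\ref{Thm:sunflower}, some sunflower $S_1,\ldots,S_q$ of $n$-element sets satisfies $w(S_1)=\cdots=w(S_q)$.

Let $Y$ be the common intersection and put $P_t=S_t\setminus Y$. The sets $P_t$ are disjoint. They are nonempty because the $S_t$ are distinct and have the same size. Since $w(P_t)=w(P_1)$ for every $t$, we have
\[
\sum_{t=1}^q\sum_{j\in P_t}w_{j,t}=\sum_{t=1}^q\sum_{j\in P_1}w_{j,t}=0.\qedhere
\]
\end{proof}

\begin{Eg}
Let $M$ have a single row, made of $N$ copies of the block $(2,-3)$, and let $U$ consist of one column. Then $V=\R^E$ and $\beta(y)$ is proportional to $My$. On each block, the vector $v=(1,\frac23)$ lies in the kernel and
\[
3v=(1,1)+(1,1)+(1,0).
\]
The three summands form a balanced family below $(1,1)$, on which $M$ takes the values $-1,-1,2$. No single block contains a nonzero $0/1$ vector of the kernel. Using the first summand on one block, the second on another and the third on a further block gives the $0/1$ vector $(1,1,1,1,1,0)$ in the kernel.
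\end{Eg}

\section{Main theorem}
\subsection{Conforming integer vectors}
Define
\[
a=2k\Delta,\qquad q=\Delta+1,\qquad R=k\Delta^2,\qquad n=\ce{8a\log_2a}.
\]
Since $a\geq2$, we have $n\leq5a^2$, and hence $2nR+1\leq 5a^4+1\leq a^7$. As $kq\leq a$, it follows that $(2nR+1)^{kq}\leq a^{7a}\leq2^n$. Let $N$ be the least power of $2$ with $N\geq2C_0qn\log n$, and put
\begin{equation}\label{Eq:K0}
K_0=10k^2\Delta^2N .
\end{equation}
Then $N=O(k\Delta^2\log^2(2k\Delta))$. Thus $K_0+1\leq K(k,\Delta)$ for a suitable absolute constant $C$.

\begin{Thm}\label{Thm:conformal}
Let $M$ be $k$-nearly unimodular with $\delta(M)\leq\Delta$. Let $x\in\ker M$ satisfy $\nm{x}_\infty\geq K_0$. Then there is a nonzero $y\in\ker M\cap\Z^E$ which conforms to $x$ and satisfies $|y_i|\leq\ce{|x_i|}$ for all $i$.
\end{Thm}
\begin{proof}
Changing the signs of columns does not affect the hypotheses, so we may assume that $x\geq0$. Choose $e$ with $x_e\geq K_0$, and take $h_1,\ldots,h_N$ from Proposition~\ref{Prop:split}. Since $\beta(x)=0$, we have $\nm{\beta(h_j)}_1\leq4k^2\Delta$. Moreover,
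\[
(h_j)_e\geq10k^2\Delta^2-4k\Delta\geq 4k^2\Delta^2+k\Delta+1 .
\]
By Proposition~\ref{Prop:family}, there is a balanced family of nonzero vectors below each $h_j$. Append zero vectors to obtain sequences $y_{j,1},\ldots,y_{j,q}$ of the common length $q=\Delta+1$. Note that $y_{j,1}\neq0$.

With $D$ as in Lemma~\ref{Lem:error}(iii), set $w_{j,t}=D\beta(y_{j,t})$. These are integer vectors with at most $k$ coordinates, each of absolute value at most $R$, and $\sum_tw_{j,t}=0$. Let $P_1,\ldots,P_q$ be given by Lemma~\ref{Lem:zero sum}, and define
\[
y=\sum_{t=1}^q\sum_{j\in P_t}y_{j,t}\in\Lambda .
\]
Then $\beta(y)=0$, that is, $My=0$. Each index $j$ occurs at most once, so
\[
0\leq y\leq h_1+\cdots+h_N\leq\ce{x}.
\]
Finally, $y\neq0$ because $P_1$ is nonempty.
\end{proof}

\subsection{Proof of the main theorem}
The passage from Theorem~\ref{Thm:conformal} to proximity is the exchange argument of~\cite{CGST}, in the version for integral data used in~\cite{CKPW}.

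\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $x^*$ be optimal for (\ref{Eq:LP}). Since the bounds $l$ and $u$ are integral, the polytope
\[
\{x\mid Mx=b,\ \fl{x^*}\leq x\leq\ce{x^*}\}
\]
consists of feasible points. It contains $x^*$, so one of its vertices $x'$ is optimal. Let $I$ be the set of indices at which $x'$ is an integer. As $x'$ is a vertex, no nonzero vector of $\ker M$ vanishes on $I$.

The convex hull of the integer feasible points is a polyhedron~\cite[Chapter~16]{Sch}, and the objective is bounded above on it. Hence an integer optimum exists. Choose one, say $z$, for which the integer
\[
\sum_{i\in I}|x'_i-z_i|
\]
is least.

Suppose that $\nm{x'-z}_\infty\geq K_0$, and apply Theorem~\ref{Thm:conformal} to $x'-z$ to obtain $y$. The $i$-th coordinate of $z+y$ lies between $z_i$ and one of $\fl{x'_i}$, $\ce{x'_i}$. Thus $z+y$ is feasible. For small $\varepsilon>0$, each coordinate of $x'-\varepsilon y$ lies between the corresponding coordinates of $x'$ and $z$, so this point is feasible too. The optimality of $x'$ gives $c\cdot y\geq0$. Therefore $z+y$ is an integer optimum.

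For $i\in I$ we have
\[
|x'_i-z_i-y_i|=|x'_i-z_i|-|y_i|,
\]
and $y$ does not vanish on $I$. This contradicts the choice of $z$. Hence $\nm{x^*-z}_\infty\leq K_0+1$.

Now let $g$ be in the Graver basis, and suppose that $|g_e|\geq K_0+1$. Apply Theorem~\ref{Thm:conformal} to $(1-1/|g_e|)g$. The resulting $y$ satisfies $|y_i|\leq|g_i|$ for all $i$, and $|y_e|<|g_e|$. Then $y$ and $g-y$ are nonzero and conform to $g$, a contradiction.
\end{proof}

\subsection{The first case: additional rows and columns}
\begin{proof}[Proof of Corollary~\ref{Cor:TU}]
Put $M=(-I\ A)$, so that $\ker M$ consists of the vectors $(Ax,x)$ and $\delta(M)\leq\Delta$. Let $U$ consist of the columns of $-I$ that correspond to the removed rows of $A$. Let $J$ consist of the removed columns of $A$. Up to zero columns, $(M/U)\setminus J$ is $(-I\ A')$, where $A'$ is the remaining totally unimodular matrix. Thus $M$ is $k$-nearly unimodular, and (i) follows from Theorem~\ref{Thm:main}.

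If $h$ is in the Hilbert basis of $\{x\mid Ax\geq0\}$, then $(Ah,h)$ is in the Graver basis of $M$. This gives (ii).

For (iii), choose a minimal subsystem of $Ax\leq b$ without integer solutions, and let $A_ix\leq b_i$ be one of its inequalities. We have $A_i\neq0$ since $P$ is nonempty. The other inequalities of the subsystem define a polyhedron $P'\supset P$ which has integer points. All of these satisfy $A_iz\geq b_i+1$.

The function $A_ix$ is bounded below on $P'$, since otherwise it would decrease along an integer recession direction. Let $x^*$ minimise it on $P'$. Theorem~\ref{Thm:main} bounds all coordinates of $(Ax,x)$, including those without constraints. It therefore gives an integer point $z\in P'$ with $A_iz\leq A_ix^*+K$. For every $x\in P$, we conclude that
\[
A_ix^*\leq A_ix\leq b_i\leq A_ix^*+K-1 .\qedhere
\]
\end{proof}

\subsection{The second case: short circuits or short cocircuits}
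A \emph{cocircuit} of $M$ is a minimal nonempty support of a vector in the row space. The next lemma holds for every matrix and gives a way to find $U$ and~$J$.

\begin{Lem}\label{Lem:halving}
Suppose that $\delta(M)>1$.
\begin{enumerate}
\item[(i)] For the support $S$ of some circuit, $\delta(M/S)\leq\delta(M)/2$.
\item[(ii)] For some cocircuit $S$, $\delta(M\setminus S)\leq\delta(M)/2$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Lemma~\ref{Lem:unimodular}, some circuit $g$ has an entry with $|g_e|\geq2$. Let $S$ be its support. The columns in $S\setminus\{e\}$ generate a subgroup of index $d\geq2$ in $\Gamma_S$. If $\tau$ is a basis of $M/S$ of index $d'$, then $\tau\cup(S\setminus\{e\})$ is a basis of $M$ of index $dd'$. This proves (i).

For (ii), take a basis $\sigma$ that does not generate $\Gamma$. For some $e\in\sigma$, the coefficient of $a_e$ with respect to $\sigma$ is not integral on $\Gamma$. Hence the surjective homomorphism $\varphi\colon\Gamma\to\Z$ vanishing on $\sigma\setminus\{e\}$, which is unique up to sign, has $|\varphi(a_e)|\geq2$. The set $S=\{i\mid\varphi(a_i)\neq0\}$ is a cocircuit. If $\tau$ is a basis of $M\setminus S$, then $\tau\cup\{e\}$ is a basis of $M$ of index
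\[
|\varphi(a_e)|\cdot[\ker\varphi:\langle a_i\mid i\in\tau\rangle].
\]
The columns of $M\setminus S$ lie in $\ker\varphi$, so (ii) follows.
\end{proof}

\begin{Thm}\label{Thm:short}
Let $\delta(M)\leq\Delta$. Suppose that every circuit of $M$ has at most $s$ nonzero entries, or that every cocircuit of $M$ has at most $s$ elements. Then
\[
\pi(M)=O\big(s^3\Delta^4\log^5(2s\Delta)\big),
\]
and the same bound holds for the entries of the Graver basis.
\end{Thm}
\begin{proof}
Apart from the unit vectors indexed by $U$, every circuit of $M/U$ has its support inside the support of a circuit of $M$. Likewise, every cocircuit of $M\setminus J$ lies in a cocircuit of $M$. Applying the relevant part of Lemma~\ref{Lem:halving} at most $\log_2\Delta$ times, we see that $M$ is $k$-nearly unimodular for $k=\ce{s\log_2(2\Delta)}$. Now use Theorem~\ref{Thm:main}.
\end{proof}

\subsection{Discussions}
\subsubsection{Dependence on $\Delta$}
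Take $M=(1,-\Delta)$ and maximise $x_1$ subject to $Mx=0$ and $0\leq x_1\leq\Delta-1$. The only integer feasible point is $0$, so $\pi(M)\geq\Delta-1$ already for $k=1$. In (\ref{Eq:K0}), one factor $\Delta^2$ comes from Proposition~\ref{Prop:family} and the other from Lemma~\ref{Lem:zero sum}.
\begin{Que}
Is $\pi(M)\leq k^{O(1)}\Delta$ for $k$-nearly unimodular matrices with $\delta(M)\leq\Delta$?
\end{Que}

\subsubsection{General matrices}
By Lemma~\ref{Lem:halving}, every matrix $M$ with $\delta(M)\leq\Delta$ has $\delta(M/U)=1$ for a set $U$ covered by the supports of at most $\log_2\Delta$ circuits. These circuits may be long. The errors then lie in a space of large dimension, and Lemma~\ref{Lem:zero sum} gives no dimension-free bound.
\begin{Que}
Can the size of $U$ in Theorem~\ref{Thm:main} be replaced by the number of circuits needed to cover it?
\end{Que}
A positive answer would prove Conjecture~\ref{Con:proximity}.

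\appendix
\section{Incidence matrices of Escher walls}\label{App}
We show that $k$ cannot be bounded in terms of $\delta(M)$. For each $k$ there is a graph $G$ which has no two vertex-disjoint odd cycles, and in which no $4k$ vertices meet all odd cycles. The Escher walls of Lov\'asz and Schrijver have these properties (see~\cite{Re}).

Let $A$ be the vertex--edge incidence matrix of $G$ and put $M=(-I\ A)$. Every nonzero subdeterminant of $A$ has the form $\pm2^j$, where $G$ contains $j$ disjoint odd cycles~\cite{GKS}. Thus $\delta(M)=2$.

Let $U$ and $J$ each have at most $k$ elements. Their columns involve at most $4k$ vertices, so some odd cycle avoids all these vertices. The edges of this cycle, together with the column of $-I$ at one of its vertices, support a circuit with an entry $\pm2$. The columns of this circuit are supported on rows where the columns of $U$ vanish. Hence it remains a circuit of $(M/U)\setminus J$. By Lemma~\ref{Lem:unimodular}, the matrix $M$ is not $k$-nearly unimodular.

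These matrices are not counterexamples to Conjecture~\ref{Con:proximity}, since they fall under the case $\Delta=2$ of~\cite{VC}.

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, J. Zhang,
{\it Improved bounds for the sunflower lemma},
Ann. of Math. (2) {\bf 194} (2021), 795--815.

\bibitem{AFJ} M. Aprile, S. Fiorini, G. Joret, S. Kober, M. T. Seweryn, S. Weltge, Y. Yuditsky,
{\it Integer programs with nearly totally unimodular matrices: the cographic case},
Proceedings of the ACM--SIAM Symposium on Discrete Algorithms, 2025.

\bibitem{BCW} T. Bell, S. Chueluecha, L. Warnke,
{\it Note on sunflowers},
Discrete Math. {\bf 344} (2021), 112367.

\bibitem{CKPW} M. Celaya, S. Kuhlmann, J. Paat, R. Weismantel,
{\it Improving the Cook et al.\ proximity bound given integral valued constraints},
IPCO 2022, Lecture Notes in Comput. Sci. {\bf 13265}, 84--97.

\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver, \'E. Tardos,
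{\it Sensitivity theorems in integer linear programming},
Math. Programming {\bf 34} (1986), 251--264.

\bibitem{EW} F. Eisenbrand, R. Weismantel,
{\it Proximity results and faster algorithms for integer programming using the Steinitz lemma},
ACM Trans. Algorithms {\bf 16} (2020), Art. 5.

\bibitem{ES} P. Erd\H{o}s, A. S\'ark\"ozy,
{\it Arithmetic progressions in subset sums},
Discrete Math. {\bf 102} (1992), 249--264.

\bibitem{GKS} J. W. Grossman, D. M. Kulkarni, I. E. Schochetman,
{\it On the minors of an incidence matrix and its Smith normal form},
Linear Algebra Appl. {\bf 218} (1995), 213--224.

\bibitem{HKW} M. Henk, S. Kuhlmann, R. Weismantel,
{\it On lattice width of lattice-free polyhedra and height of Hilbert bases},
SIAM J. Discrete Math. {\bf 36} (2022), arXiv:2110.02893.

\bibitem{KX} S. Kuhlmann, L. Xu,
{\it Sharp proximity bounds for integer programs with few rows},
preprint, arXiv:2611.14052.

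\bibitem{LPSX} J. Lee, J. Paat, I. Stallknecht, L. Xu,
{\it Polynomial upper bounds on the number of differing columns of $\Delta$-modular integer programs},
Math. Oper. Res. {\bf 48} (2023), 2267--2286.

\bibitem{Ol} J. E. Olson,
{\it A combinatorial problem on finite abelian groups, I},
J. Number Theory {\bf 1} (1969), 8--10.

\bibitem{PWW} J. Paat, R. Weismantel, S. Weltge,
{\it Distances between optimal solutions of mixed-integer programs},
Math. Program. {\bf 179} (2020), 455--468.

\bibitem{Re} B. Reed,
{\it Mangoes and blueberries},
Combinatorica {\bf 19} (1999), 267--296.

\bibitem{Sch} A. Schrijver,
{\it Theory of Linear and Integer Programming},
Wiley, Chichester, 1986.

\bibitem{St} B. Sturmfels,
{\it Gr\"obner Bases and Convex Polytopes},
University Lecture Series {\bf 8}, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{VC} S. I. Veselov, A. J. Chirkov,
{\it Integer program with bimodular matrix},
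Discrete Optim. {\bf 6} (2009), 220--222.
\end{thebibliography}

\end{document}
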